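\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{algo}{Algorithm}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\tr{\mathrm{tr}}
\def\F{\mathrm{F}}
\def\cP{\mathcal{P}}

\begin{document}

\title{Short Proofs of the Error Bounds for Federated Private Estimation in Tensor Factor Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\citet{CWC} proposed a federated, differentially private estimator of a loading space in a Tucker tensor factor model. Their main theorem bounds its squared error by a scaled harmonic mean of the squared local rates. We give a short and elementary proof of this theorem under its original hypotheses. The error of a leading eigenspace is controlled by a single off-diagonal block. At both averaging stages of the estimator this block is a sum of independent matrices with symmetric distributions, so the scalar inequality for random signs applies entry by entry. No truncation, expected projector, or matrix or Hilbert-space concentration theorem is needed. We also give a short proof of the accompanying minimax lower bound, based on one integration by parts, with a constant that does not depend on the factor ranks.
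\end{abstract}

\bigskip
\noindent
{\sl Keywords and phrases:}
Differential privacy; distributed PCA; minimax lower bound; self-normalized sum; tensor factor model.

\section{Introduction}\label{sec:intro}

Multiway measurements, such as images or recordings indexed by region, frequency and time, are often stored at institutions that may not exchange them. If the measurements follow a Tucker factor model with common loadings, each institution can release a privatized estimate of a loading space, and a server can average the corresponding projectors. The statistical question is whether the local errors cancel in this average.

\citet[Theorem~1]{CWC} proved that they do, for an estimator that is private in the worst case, and their Theorem~2 is a lower bound of the same form. The estimator contains three nested spectral decompositions, one for each block of records, one for each client and one for the server. Since the number of clients is unrestricted, even a small systematic error in the first two layers could dominate the final rate. The purpose of this paper is to show that a few scalar inequalities suffice to rule this out.

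\subsection{Related literature}\label{subsec:related}

Three lines of work bear on our arguments.

\medskip\noindent\textbf{Averaging of spectral projectors.}
\citet{Fan} analyzed distributed principal component analysis (PCA) by separating bias from variance. They used sign flips to show that, under symmetry, the expected local projector has the correct eigenvectors. \citet{Li} obtained the harmonic-mean rate for private federated PCA by composing three perturbation series.

The closest work is \citet{CWC}, which contains the only earlier proofs of the two theorems known to us. For the upper bound, they truncate the block projectors, form an ideal local release, truncate again, and couple the result with the actual release. At each of the two averaging stages they locate the eigenspace and eigengap of an expected matrix by a reflection, and apply the Hilbert-space inequality of \citet{Pinelis}. Their block analysis uses a matrix Chernoff bound transferred to sampling without replacement. We borrow their reflection, and their observation that clustered block projectors pass the stability test and make the Huber aggregate an ordinary mean. Our Lemma~\ref{lem:block} is their block estimate, reproved with scalar tools.

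\medskip\noindent\textbf{Perturbation and self-normalization.}
That an invariant subspace is controlled by a residual goes back to \citet{DK}; Lemma~\ref{lem:pert} is a simple case, which we prove directly. The device of conditioning on the magnitudes of symmetric variables, used in Lemma~\ref{lem:signs}, is familiar from \citet{Efron}.

\medskip\noindent\textbf{Lower bounds under privacy.}
The lower bound of \citet{CWC} uses a local chart with Lipschitz and Jacobian estimates, a cosine prior, the van Trees inequality, and a quoted contraction theorem for Fisher information. A matrix van Trees inequality gives a bound for vector data of general rank in \citet{Li}. The Haar prior and differentiation along plane rotations, which we use instead, were applied to non-private subspace estimation by \citet{Wahl}. Our Lemma~\ref{lem:score} is a Gaussian case of the contraction theorem. Its proof is the score attack of \citet{CWZ}, a descendant of fingerprinting \citep{BUV}, in the form developed for federated problems by \citet{CCV}.

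\subsection{List of contributions}

Firstly, we prove the upper bound of \citet{CWC} at full strength, for the same estimator and tuning. The change is to use the reflection for the whole distribution of an off-diagonal block, and not only for its mean. This gives a self-normalized inequality, which holds whether or not the local estimates are accurate. The two truncations, the two expected matrices and their eigengap analyses therefore disappear. What remains is one union bound and one deterministic lemma, applied once to each spectral layer.

Secondly, we derive their lower bound from an exact identity for the Bayes risk under the Haar prior. The proof needs no chart, no tuning of a prior and no van Trees inequality, and it includes the privacy step in full. It also allows the ranks to grow.

Apart from basic linear algebra and probability, the only results we quote are scalar tail bounds and the size of a net of the sphere. They are stated as (F1)--(F3) in Appendix~\ref{app:proofs}.

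\subsection{Notation and organization}

Write $[q]=\{1,\ldots,q\}$, and let $\vee$ and $\wedge$ denote maximum and minimum. The spectral norm, Frobenius norm and trace inner product are $\|\cdot\|$, $\|\cdot\|_\F$ and $\langle\cdot,\cdot\rangle$. The set $\mathbb{O}_{d\times r}$ consists of the $d\times r$ matrices with orthonormal columns. The symbols $\mathcal{M}_k$ and $\times_k$ stand for mode-$k$ matricization and multiplication. The matrix $\mathrm{SVD}_r(M)$ holds the top $r$ left singular vectors of $M$, with ties broken measurably, and $\cP(M)$ is the orthogonal projector onto their span.

Section~\ref{sec:method} recalls the model and the estimator. Section~\ref{sec:main} states the two theorems and explains the arguments, and Section~\ref{sec:disc} comments on their scope. Appendix~\ref{app:proofs} contains the complete proofs.

\section{Methodology}\label{sec:method}

Everything in this section is due to \citet{CWC}.

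\subsection{Federated model and differential privacy}

Client $j\in[m]$ holds $n_j$ records
\begin{equation}\label{eq:model}
\mathbf{X}_t^{(j)}=\mathbf{F}_t^{(j)}\times_1A_1\times_2\cdots\times_KA_K+\mathbf{E}_t^{(j)}
\in\R^{p_1\times\cdots\times p_K},\quad t\in[n_j],
\end{equation}
with loading matrices $A_h\in\R^{p_h\times r_h}$. Put $n=\sum_jn_j$, $p=\prod_hp_h$, $p_{-k}=p/p_k$ and $r_{-k}=\prod_{h\neq k}r_h$. The target mode $k$ stays fixed, and we abbreviate
\[
d=p_k,\quad r=r_k,\quad A=A_k,\quad P=AA^\top,\quad N=n\vee p,\quad L=\log N.
\]
Let $A_{-k}$ be the Kronecker product of the other loading matrices. Matricizing \eqref{eq:model} gives
\begin{equation}\label{eq:matrix}
Y_{j,t}:=\mathcal{M}_k(\mathbf{X}_t^{(j)})=AF_{j,t}+E_{j,t}\in\R^{d\times p_{-k}},
\end{equation}
where $F_{j,t}=\mathcal{M}_k(\mathbf{F}_t^{(j)})A_{-k}^\top$ and $E_{j,t}=\mathcal{M}_k(\mathbf{E}_t^{(j)})$.

\begin{definition}[Noninteractive federated differential privacy]\label{def:fdp}
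A randomized map $T$ is $(\varepsilon,\delta)$-private if
$\P\{T(\mathcal{D})\in\mathcal{S}\}\leq e^\varepsilon\P\{T(\mathcal{D}')\in\mathcal{S}\}+\delta$
whenever $\mathcal{S}$ is measurable and the datasets $\mathcal{D},\mathcal{D}'$ differ in one record. In a noninteractive protocol, client $j$ sends one $(\varepsilon_j,\delta_j)$-private message $T_j$, generated from its own records and its own independent randomness. We write $\mathcal{U}$ for the class of $\mathbb{O}_{d\times r}$-valued estimators computed, possibly with further independent randomness, from such messages.
\end{definition}

\subsection{Federated private loading-space estimation}

Let $\rho_R$ be the Huber loss, equal to $u^2/2$ for $0\leq u\leq R$ and to $Ru-R^2/2$ for $u>R$.

\begin{algo}\label{alg}
The inputs are a block size $b$, radii $R_j$ and weights $w_j$. All random draws are independent of each other and of the data. Client $j$ proceeds as follows.
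\begin{enumerate}[label=(\roman*)]
\item Permute $[n_j]$ uniformly at random and cut it into $B_j=\lfloor n_j/b\rfloor$ blocks $\mathcal{I}_{j,\ell}$ of size $b$, the last block absorbing the remainder. Compute
\[
\widehat\Sigma_{j,\ell}=\frac{1}{|\mathcal{I}_{j,\ell}|}\sum_{t\in\mathcal{I}_{j,\ell}}Y_{j,t}Y_{j,t}^\top,
\qquad \Pi_{j,\ell}=\cP(\widehat\Sigma_{j,\ell}).
\]
\item Let $q_j=B_j^{-1}\#\{(\ell,h):\|\Pi_{j,\ell}-\Pi_{j,h}\|_\F\leq R_j/8\}$, and draw a Laplace variable $W_j$ of scale $4/\varepsilon_j$. The stability test passes if
$q_j+W_j\geq 7B_j/8+2+(4/\varepsilon_j)\log(2/\delta_j)$.
\item If the test fails, send a Haar-distributed $\widetilde U_j\in\mathbb{O}_{d\times r}$. If it passes, let $\widehat H_j$ minimize $\sum_\ell\rho_{R_j}(\|H-\Pi_{j,\ell}\|_\F)$ over symmetric $H$, and send $\widetilde U_j=\mathrm{SVD}_r(\widehat H_j+Z_j)$. Here
\[
Z_j=\frac{\tau_j}{\sqrt2}(G_j+G_j^\top),\qquad
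\tau_j=\frac{8R_j}{B_j\varepsilon_j}\sqrt{\log(2.5/\delta_j)},
\]
and $G_j\in\R^{d\times d}$ has independent standard normal entries.
\end{enumerate}
The server returns $\widehat A^{\mathrm{fed}}=\mathrm{SVD}_r(\sum_jw_j\widetilde U_j\widetilde U_j^\top)$.
\end{algo}

\section{Main theoretical results}\label{sec:main}

Let $\Lambda_j=n_j^{-1}\sum_tF_{j,t}F_{j,t}^\top$ and $\lambda_j=\|\Lambda_j\|$. The assumptions are those of \citet{CWC}, where $\lambda_j$ is written $\lambda_{j,1}^{(k)}$.

\begin{assumption}[Loading matrices]\label{ass:1}
Each $A_h$ lies in $\mathbb{O}_{p_h\times r_h}$, with $r_h<p_h$.
\end{assumption}

\begin{assumption}[Latent factors]\label{ass:2}
The factors are nonrandom. For an absolute constant $C_\lambda\geq1$ and all $j,t$, we have $\lambda_j>0$, $\Lambda_j\succeq(\lambda_j/C_\lambda)I_r$ and $\|F_{j,t}\|^2\leq C_\lambda\lambda_j$.
\end{assumption}

\begin{assumption}[Idiosyncratic noise]\label{ass:3}
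All noise entries, over all records and clients, are independent $\mathcal{N}(0,\sigma^2)$ variables.
\end{assumption}

\subsection{Non-asymptotic upper bound}

\begin{theorem}[{\citealp[Theorem~1]{CWC}}]\label{thm:upper}
Let Assumptions~\ref{ass:1}--\ref{ass:3} hold and let $\varepsilon_j,\delta_j\in(0,1)$. Fix sufficiently large absolute constants $C_b$ and $C_R$, and then a sufficiently large absolute constant $C_0$. Run Algorithm~\ref{alg} with $b=\lceil C_b(r+L)\rceil$,
\begin{equation}\label{eq:R}
R_j=C_R\sqrt r\Bigg[\frac{\sigma}{\sqrt{\lambda_j}}\sqrt{\frac{d+L}{b}}
+\frac{\sigma^2}{\lambda_j}\Bigg\{\sqrt{\frac{p_{-k}(d+L)}{b}}+\frac{d+L}{b}\Bigg\}\Bigg],
\end{equation}
and $w_j=\Psi_j^{-2}/\sum_i\Psi_i^{-2}$, where
\[
\Psi_j=\frac{R_j}{\sqrt r}\sqrt{\frac{L}{B_j}}+\tau_j\sqrt{d+L}.
\]
Assume that every client satisfies
\begin{align}
\lambda_j/\sigma^2&\geq C_0(d+\sqrt p),\label{eq:snr}\\
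n_j\varepsilon_j&\geq C_0(r+L)\big[\log(N/\delta_j)+\sqrt{r(d+L)\{1+\log(1/\delta_j)\}}\big].\label{eq:size}
\end{align}
Then, for an absolute constant $C$ and with probability at least $1-N^{-1}$,
\begin{equation}\label{eq:upper}
\big\|\widehat A^{\mathrm{fed}}(\widehat A^{\mathrm{fed}})^\top-P\big\|_\F^2
\leq\frac{CrL}{\sum_{j=1}^m\Psi_j^{-2}}\wedge(2r).
\end{equation}
\end{theorem}

The proof follows one quantity through the three layers. For a $d\times d$ matrix $M$, define its off-diagonal block
\[
M^\circ:=(I_d-P)MP.
\]
With the reflection $O=2P-I_d$, we have
\begin{equation}\label{eq:off}
(OMO)^\circ=-M^\circ,\qquad \|M^\circ\|_\F\leq\|M-P\|_\F,\qquad \|M^\circ\|_\F\leq\sqrt r\,\|M\|.
\end{equation}
Suppose that $M=\sum_jw_jQ_j$ is an average of independent projectors whose laws are unchanged by conjugation with $O$. Then each $Q_j^\circ$ is distributed as its negative, and
\[
\|\cP(M)-P\|_\F^2\;\leq\;9\Big\|\sum_jw_jQ_j^\circ\Big\|_\F^2\;\leq\;90L\sum_jw_j^2\|Q_j-P\|_\F^2 .
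\]
The first inequality holds whenever $\|M-P\|\leq1/4$ (Lemma~\ref{lem:pert}), and the second holds with high probability (Lemma~\ref{lem:signs}). The right side contains the realized local errors. We can therefore bound those errors afterwards, on any event we like, without having to preserve independence or centering.

\subsection{Minimax lower bound}

Fix absolute constants $0<c_*\leq C_*$. For $\lambda,\sigma^2>0$, let $\mathfrak{P}$ be the class of laws \eqref{eq:model} that satisfy Assumptions~\ref{ass:1}--\ref{ass:3} and $c_*\lambda I_r\preceq\Lambda_j\preceq C_*\lambda I_r$ for all $j$.

\begin{theorem}[{\citealp[Theorem~2]{CWC}}, for arbitrary ranks]\label{thm:lower}
Let $\mathfrak{P}$ be nonempty and $d\geq2r$. Assume that every client has $\varepsilon_j\in(0,1)$, $\delta_j\in(0,e^{-1}]$ and
\begin{equation}\label{eq:delta}
r(d-r)\delta_j\log(1/\delta_j)\leq\sqrt{n_j}\,\varepsilon_j^2.
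\end{equation}
Then, for a constant $c_1>0$ depending only on $C_*C_\lambda$,
\[
\inf_{\widehat A\in\mathcal{U}}\sup_{\mathfrak{P}}\E\|\widehat A\widehat A^\top-P\|_\F^2
\geq c_1\Bigg\{\frac{r}{\sum_{j=1}^m\underline\Psi_j^{-2}}\wedge(2r)\Bigg\},
\quad\text{where }
\underline\Psi_j^2=\frac{\sigma^2}{\lambda}\bigg(\frac{d}{n_j}+\frac{d^2r}{n_j^2\varepsilon_j^2}\bigg).
\]
\end{theorem}

When $A$ is drawn from the Haar distribution, an integration by parts expresses the expected overlap $\E\,\tr(\widehat A\widehat A^\top P)$ through the correlation of the estimate with the noise (Lemma~\ref{lem:parts}). Privacy limits that correlation (Lemma~\ref{lem:score}), and the Cauchy--Schwarz inequality gives the theorem.

\begin{remark}
The original statement assumes fixed ranks and $n_jr_{-k}\geq r$ in place of nonemptiness. Under those hypotheses \citet{CWC} exhibit a member of $\mathfrak{P}$, as follows. Fill the $n_jr_{-k}$ columns of the matrices $\mathcal{M}_k(\mathbf{F}_t^{(j)})$ cyclically with the coordinate vectors $e_1,\ldots,e_r$, and multiply the $a_i\geq n_jr_{-k}/(2r)$ copies of $e_i$ by $(c_*\lambda n_j/a_i)^{1/2}$. Then $\Lambda_j=c_*\lambda I_r$, and Assumption~\ref{ass:2} holds with the constant $2r$. For growing ranks, $\mathfrak{P}$ is nonempty, for example, when $r_{-k}\geq r$: take every $\mathcal{M}_k(\mathbf{F}_t^{(j)})$ equal to $\sqrt{c_*\lambda}\,(I_r,0)$.
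\end{remark}

\section{Discussion}\label{sec:disc}

The proof of Theorem~\ref{thm:upper} separates two roles of the noise assumption. Gaussian tails serve only to place each block projector near $P$. The cancellation across blocks and clients, which produces the harmonic mean, uses only independence and invariance under one reflection.

We have not revisited the privacy guarantee of Algorithm~\ref{alg} or its adaptive version, both established by \citet{CWC}; neither is used here. The rates are also theirs. In particular, the term of order $\sigma^2/\lambda_j$ in \eqref{eq:R}, which matters for weak factors, still has no counterpart in Theorem~\ref{thm:lower}.

\appendix

\section{Proofs for the main results}\label{app:proofs}

The upper bound uses three classical facts, valid for all $a,x>0$.

\begin{enumerate}[label=(F\arabic*)]
\item For independent uniform signs $\zeta_i$ and real numbers $y_i$, we have $\P\{(\sum_i\zeta_iy_i)^2>2x\sum_iy_i^2\}\leq2e^{-x}$. The mean of $s$ draws without replacement from a list of numbers in $[0,h]$ differs from the mean of the list by more than $a$ with probability at most $2e^{-2sa^2/h^2}$ \citep[Theorem~2 and Section~6]{Hoeffding}.

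\item We have $\P\{|\mathcal{N}(0,v)|>\sqrt{2vx}\}\leq2e^{-x}$, and $\P\{|\chi^2_\nu-\nu|>2\sqrt{\nu x}+2x\}\leq2e^{-x}$ \citep[Lemma~1]{LM}.

\item There is a set of at most $9^q$ unit vectors in $\R^q$ on which $\max_u|u^\top Mu|\geq\|M\|/2$ for every symmetric $q\times q$ matrix $M$ \citep[Lemmas~5.2 and~5.4]{Vershynin}. Hence, if $M$ is random and $\P(|u^\top Mu|>a)\leq\beta e^{-3(q+L)}$ for each unit vector $u$, then $\P(\|M\|>2a)\leq\beta N^{-3}$.
\end{enumerate}

\subsection{Auxiliary lemmas with proofs}

Lemmas~\ref{lem:pert}--\ref{lem:block} serve Theorem~\ref{thm:upper}. Lemmas~\ref{lem:parts} and~\ref{lem:score} serve only Theorem~\ref{thm:lower}.

\begin{lemma}[Off-diagonal perturbation bound]\label{lem:pert}
Let $M$ be symmetric, with $\|M-ASA^\top\|\leq g/4$ for some $g>0$ and $S\succeq gI_r$. Then $\cP(M)$ is the spectral projector for the $r$ largest eigenvalues of $M$, and
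\[
\|\cP(M)-P\|_\F\leq3\|M^\circ\|_\F/g.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pert}]
By Weyl's inequality, $r$ eigenvalues of $M$ are at least $3g/4$ and the others lie in $[-g/4,g/4]$. Thus $\cP(M)=UU^\top$, where $U\in\mathbb{O}_{d\times r}$, $MU=UD$ and $D\succeq(3g/4)I_r$. The matrix $V=(I_d-P)U$ satisfies
\[
VD=(I_d-P)MU=M^\circ U+(I_d-P)(M-ASA^\top)V.
\]
Taking norms gives $(3g/4)\|V\|_\F\leq\|M^\circ\|_\F+(g/4)\|V\|_\F$, so $\|V\|_\F\leq2\|M^\circ\|_\F/g$. Finally, $\|UU^\top-P\|_\F^2=2r-2\|PU\|_\F^2=2\|V\|_\F^2$.
\end{proof}

\begin{lemma}[Random signs]\label{lem:signs}
Let $X_1,\ldots,X_s$ be independent random $d\times d$ matrices, each distributed as its negative. With probability at least $1-2N^{-3}$,
\[
\Big\|\sum_iX_i\Big\|_\F^2\leq10L\sum_i\|X_i\|_\F^2.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:signs}]
Multiplying the $X_i$ by independent uniform signs preserves their joint law. Condition on the $X_i$, apply (F1) with $x=5L$ to each of the $d^2\leq N^2$ entries, and add the resulting inequalities.
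\end{proof}

\begin{lemma}[Accuracy of one block]\label{lem:block}
Let Assumptions~\ref{ass:1}--\ref{ass:3} hold, and define $b$ and $R_j$ as in Theorem~\ref{thm:upper}, with $C_b\geq24C_\lambda^4$ and $C_R\geq1152C_\lambda^{3/2}$. If $R_j\leq1$, then for each $\ell\in[B_j]$,
\[
\P\big(\|\Pi_{j,\ell}-P\|_\F>R_j/16\big)\leq6N^{-3}.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
Drop the indices $j,\ell$, and put $s=|\mathcal{I}|\geq b$, $S=s^{-1}\sum_{t\in\mathcal{I}}F_tF_t^\top$ and $g=\lambda/(2C_\lambda)$. For a unit vector $u\in\R^r$, the number $u^\top Su$ is a mean of $s$ draws without replacement from a list in $[0,C_\lambda\lambda]$ with mean $u^\top\Lambda u$. By (F1),
\[
\P\{|u^\top(S-\Lambda)u|>g/2\}\leq2e^{-s/(8C_\lambda^4)}\leq2e^{-3(r+L)}.
\]
Since $\Lambda\succeq2gI_r$, (F3) shows that $S\succeq gI_r$ except with probability $2N^{-3}$.

Now condition on $\mathcal{I}$, and let $M=\widehat\Sigma-\sigma^2p_{-k}I_d$ and $\Delta=M-ASA^\top$. For a unit vector $u\in\R^d$,
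\[
u^\top\Delta u=\frac2s\sum_{t\in\mathcal{I}}\langle F_t^\top A^\top u,E_t^\top u\rangle
+\frac1s\sum_{t\in\mathcal{I}}\big(\|E_t^\top u\|^2-\sigma^2p_{-k}\big).
\]
The first term is centered normal with variance at most $4\sigma^2C_\lambda\lambda/s$. The second is distributed as $(\sigma^2/s)(\chi^2_\nu-\nu)$ with $\nu=sp_{-k}$. By (F2) with $x=3(d+L)$, (F3) and \eqref{eq:R}, except with probability $4N^{-3}$,
\[
\|\Delta\|\leq2\sigma\sqrt{\frac{8C_\lambda\lambda x}{s}}+4\sigma^2\bigg(\sqrt{\frac{p_{-k}x}{s}}+\frac xs\bigg)
\leq\frac{12\sqrt{C_\lambda}\,\lambda R}{C_R\sqrt r}\leq\frac{gR}{48\sqrt r}.
\]
On these two events Lemma~\ref{lem:pert} applies to $M$. As $\widehat\Sigma$ is a positive semidefinite shift of $M$, we have $\Pi=\cP(M)$. Moreover $M^\circ=\Delta^\circ$, so $\|\Pi-P\|_\F\leq3\sqrt r\|\Delta\|/g\leq R/16$.
\end{proof}

\begin{lemma}[Integration by parts]\label{lem:parts}
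Fix $\Gamma\in\R^{d\times r}$ and a rank-$r$ orthogonal projector $Q$ on $\R^d$. If $A$ has density proportional to $e^{\langle A,\Gamma\rangle}$ with respect to Haar measure on $\mathbb{O}_{d\times r}$, and $P=AA^\top$, then
\[
d\,\E\,\tr(QP)-r^2=\E\langle(I_d-P)QA,\Gamma\rangle.
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:parts}]
For $i,l\in[d]$, let $\Omega_{il}=e_ie_l^\top-e_le_i^\top$. The Haar integral of $(QP)_{il}e^{\langle A,\Gamma\rangle}$ is unchanged when $A$ is replaced by $e^{\theta\Omega_{il}}A$. The integrand is smooth on a compact set, so differentiation at $\theta=0$ gives
\[
\E\big\{(Q\Omega_{il}P)_{il}-(QP\Omega_{il})_{il}+(QP)_{il}\langle\Omega_{il}A,\Gamma\rangle\big\}=0.
\]
Sum over $i$ and $l$. The first term, $Q_{ii}P_{ll}-Q_{il}P_{il}$, sums to $r^2-\tr(QP)$. The second, $(QP)_{ii}\mathbf{1}\{i\neq l\}$, sums to $(d-1)\tr(QP)$. The third sums to $\langle(QP-PQ)A,\Gamma\rangle=\langle(I_d-P)QA,\Gamma\rangle$.
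\end{proof}

\begin{lemma}[Noise revealed by a private message]\label{lem:score}
Let $T$ be an $(\varepsilon,\delta)$-private message computed from $s$ independent records, where $\varepsilon,\delta\in(0,1)$. Let $S_t$ be a function of record $t$ that is centered Gaussian in $\R^D$ with covariance at most $I_D$. Then $\bar S=\E(\sum_tS_t\mid T)$ satisfies
\[
\E\|\bar S\|^2\leq(sD)\wedge\big[4s^2\varepsilon^2+16s^{3/2}\delta\{D+1+\log(1/\delta)\}\big].
\]
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:score}]
Write $J=\E\|\bar S\|^2=\sum_t\E\langle\bar S,S_t\rangle$. Jensen's inequality gives $J\leq sD$. Fix $t$ and put $\xi=\langle\bar S,S_t\rangle$.

A centered Gaussian vector $X$ with covariance at most $I_D$ has $\E e^{\|X\|^2/4}\leq2^{D/2}\leq e^D$. This bound holds for $S_t$ and, by Jensen's inequality, for $\bar S/\sqrt s$. Since $\xi/\sqrt s\leq(\|\bar S\|^2/s+\|S_t\|^2)/2$, convexity and Markov's inequality give
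\begin{equation}\label{eq:tail}
\P(\xi>y)\leq e^{D-y/(4\sqrt s)}.
\end{equation}

Write $\bar S=f(T)$. Let $T'$ be the message produced when record $t$ is replaced by an independent copy, and put $\xi'=\langle f(T'),S_t\rangle$. The vector $f(T')$ has the law of $\bar S$ and is independent of $S_t$. Hence $\xi'$ is symmetric and $\E|\xi'|\leq\sqrt J$. Apply privacy in both directions, conditionally on the records and the copy, to obtain
\begin{equation}\label{eq:dp}
\P(\xi>y)-\P(\xi<-y)\leq(e^\varepsilon-e^{-\varepsilon})\P(\xi'>y)+2\delta.
\end{equation}
The left side integrates over $y>0$ to $\E\xi$. Using \eqref{eq:dp} up to $y=4\sqrt s\{D+\log(1/\delta)\}$ and \eqref{eq:tail} beyond that point, together with $\sinh\varepsilon\leq2\varepsilon$, we get
\[
\E\xi\leq2\varepsilon\sqrt J+8\sqrt s\,\delta\{D+1+\log(1/\delta)\}.
\]
Sum over $t$ and use $2s\varepsilon\sqrt J\leq J/2+2s^2\varepsilon^2$.
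\end{proof}

\subsection{Proofs of theorems}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Draw every $Z_j$ regardless of the outcome of the test, and define
\[
M_j=\frac1{B_j}\sum_{\ell=1}^{B_j}\Pi_{j,\ell}+Z_j,\qquad Q_j=\cP(M_j),\qquad M=\sum_{j=1}^mw_jQ_j.
\]

\medskip\noindent\textbf{Step 1. Sizes of the parameters.}
Since $r(d+L)\leq d(r+L)\leq db$, \eqref{eq:R} and \eqref{eq:snr} give $R_j\leq C_R(C_0^{-1/2}+C_0^{-1})$. Also $b\leq(C_b+1)(r+L)$, so for large $C_0$ condition \eqref{eq:size} gives $n_j\geq b$ and thus $B_j\geq n_j/(2b)$. A large $C_0$ therefore ensures that $N\geq13$ and
\begin{equation}\label{eq:small}
R_j\leq\frac1{100},\qquad
B_j\varepsilon_j\geq144\Big[\log(N/\delta_j)+\sqrt{r(d+L)\log(2.5/\delta_j)}\Big].
\end{equation}
In particular, $\sqrt r\,\Psi_j\leq R_j(1/12+8/144)\leq1/100$.

\medskip\noindent\textbf{Step 2. One union bound.}
Condition on the partitions. Replacing all $E_{j,t}$ by $OE_{j,t}$ and all $Z_j$ by $OZ_jO$ preserves their joint law. Since $OA=A$, it sends $Y_{j,t}$ to $OY_{j,t}$, and hence $\Pi_{j,\ell}$ to $O\Pi_{j,\ell}O$ and $Q_j$ to $OQ_jO$. Ties between the $r$th and $(r+1)$th singular values have probability zero here, because the data matrix of a block has a density and at least $r$ columns, and $M_j$ has a density on the symmetric matrices. By \eqref{eq:off}, each $\Pi_{j,\ell}^\circ$ and each $Q_j^\circ$ is distributed as its negative. The former are independent over $\ell$, and the latter over $j$.

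Thus Lemma~\ref{lem:signs} applies at both stages. Consider the following bounds, for all $j$ and $\ell$:
\begin{gather}
\Big\|\sum_\ell\Pi_{j,\ell}^\circ\Big\|_\F^2\leq10L\sum_\ell\|\Pi_{j,\ell}-P\|_\F^2,\qquad
\|M^\circ\|_\F^2\leq10L\sum_jw_j^2\|Q_j-P\|_\F^2,\label{eq:cancel}\\
\|\Pi_{j,\ell}-P\|_\F\leq R_j/16,\qquad
\|Z_j\|\leq7\tau_j\sqrt{d+L},\qquad
W_j\geq-12L/\varepsilon_j.\label{eq:good}
\end{gather}
Line \eqref{eq:cancel} comes from Lemma~\ref{lem:signs} and \eqref{eq:off}. The three bounds in \eqref{eq:good} come from Lemma~\ref{lem:block}, from (F2) and (F3) with $u^\top Z_ju\sim\mathcal{N}(0,2\tau_j^2)$, and from the Laplace tail. The total failure probability is at most $(2m+2+6n+2m+m)N^{-3}\leq13N^{-2}\leq N^{-1}$. The rest of the proof is deterministic and assumes \eqref{eq:cancel} and \eqref{eq:good}.

\medskip\noindent\textbf{Step 3. The algorithm returns $\cP(M)$.}
The block projectors of client $j$ are within $R_j/8$ of each other, so $q_j=B_j$. The test passes, because \eqref{eq:small} gives
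\[
B_j\varepsilon_j/8\geq18\log(N/\delta_j)\geq12L+2\varepsilon_j+4\log(2/\delta_j).
\]
Near the mean of the block projectors, the Huber objective equals $\frac12\sum_\ell\|H-\Pi_{j,\ell}\|_\F^2$. The mean is therefore a strict local minimizer of this convex objective, hence its unique minimizer. It follows that $\widetilde U_j\widetilde U_j^\top=Q_j$ and $\widehat A^{\mathrm{fed}}(\widehat A^{\mathrm{fed}})^\top=\cP(M)$.

\medskip\noindent\textbf{Step 4. The client and server errors.}
We have $\|M_j-P\|\leq R_j/16+7\Psi_j\leq1/4$. Lemma~\ref{lem:pert} with $S=I_r$ and $g=1$ gives
\[
\|Q_j-P\|_\F\leq3\|M_j^\circ\|_\F
\leq3\Bigg\{\frac{R_j}{16}\sqrt{\frac{10L}{B_j}}+7\tau_j\sqrt{r(d+L)}\Bigg\}
\leq21\sqrt r\,\Psi_j\leq\frac14.
\]
Hence $\|M-P\|\leq1/4$ as well, and the same lemma gives
\[
\|\cP(M)-P\|_\F^2\leq9\|M^\circ\|_\F^2
\leq90L\sum_jw_j^2\,(21\sqrt r\,\Psi_j)^2
=\frac{90\cdot21^2\,rL}{\sum_j\Psi_j^{-2}}.
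\]
Two rank-$r$ orthogonal projectors are always within squared distance $2r$, so \eqref{eq:upper} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take any member of $\mathfrak{P}$, keep its factors and its other loading matrices, and draw $A$ from the Haar distribution. Every resulting law lies in $\mathfrak{P}$, and $\|F_{j,t}\|^2\leq\kappa\lambda$ with $\kappa=C_*C_\lambda$. Fix $\widehat A\in\mathcal{U}$ and put $Q=\widehat A\widehat A^\top$. It suffices to bound from below the Bayes risk
\[
\alpha=\E\|Q-P\|_\F^2=2r-2\,\E\,\tr(QP).
\]

\medskip\noindent\textbf{Step 1. An identity for the risk.}
The norms $\|AF_{j,t}\|_\F$ do not depend on $A$. By \eqref{eq:matrix}, the density of $A$ given the data is therefore proportional to $e^{\langle A,\Gamma\rangle}$, where $\Gamma=\sigma^{-2}\sum_{j,t}Y_{j,t}F_{j,t}^\top$. Further conditioning on $Q$, a randomized function of the data, does not change this density. Put
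\[
V=(I_d-P)QA=(I_d-P)(Q-P)A,\qquad
S_{j,t}=\frac{(Y_{j,t}-AF_{j,t})F_{j,t}^\top}{\sigma\sqrt{\kappa\lambda}}.
\]
Then $\E\|V\|_\F^2\leq\alpha$ and $A^\top V=0$. Lemma~\ref{lem:parts}, applied conditionally, gives
\begin{equation}\label{eq:identity}
d(r-\alpha/2)-r^2=\E\langle V,\Gamma\rangle=\frac{\sqrt{\kappa\lambda}}{\sigma}\,\E\Big\langle V,\sum_{j,t}S_{j,t}\Big\rangle.
\end{equation}

\medskip\noindent\textbf{Step 2. The contribution of each message.}
Given $A$, the matrix $S_{j,t}$ is a function of one record and is centered Gaussian with covariance at most $I_{dr}$. Let $\bar S_j=\E(\sum_tS_{j,t}\mid A,T_j)$. Since $dr+1+\log(1/\delta_j)\leq4r(d-r)\log(1/\delta_j)$, Lemma~\ref{lem:score} and \eqref{eq:delta} give
\[
\E\|\bar S_j\|_\F^2\leq68\{(n_jdr)\wedge(n_j^2\varepsilon_j^2)\}
\leq\frac{136\,\sigma^2d^2r}{\lambda\,\underline\Psi_j^2},
\]
where the last step uses $x\wedge y\leq2/(x^{-1}+y^{-1})$.

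\medskip\noindent\textbf{Step 3. Completion of the proof.}
Given $A$, the clients are independent, and $V$ depends on the data only through the messages. We may therefore replace $\sum_{j,t}S_{j,t}$ by $\sum_j\bar S_j$ in \eqref{eq:identity}. The $\bar S_j$ are independent and centered given $A$, so the Cauchy--Schwarz inequality yields
\[
d(r-\alpha/2)-r^2\leq\Big(\frac{\kappa\lambda\alpha}{\sigma^2}\sum_j\E\|\bar S_j\|_\F^2\Big)^{1/2}
\leq d\Big(136\,\kappa r\alpha\sum_j\underline\Psi_j^{-2}\Big)^{1/2}.
\]
Either $\alpha>r/2$, or the left side is at least $dr/4$ because $d\geq2r$. In the second case $\alpha\geq r/(2176\,\kappa\sum_j\underline\Psi_j^{-2})$. The theorem follows with $c_1=\{4\vee(2176\,\kappa)\}^{-1}$.
\end{proof}

\end{document}
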